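\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}_{n,\alpha}}
\newcommand{\EE}{\mathbb{E}}

\title[Aperiodic subshifts in random $\Z^d$ SFTs]{Random $\Z^d$ shifts of finite type are universal for aperiodic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random $\Z^d$ shift of finite type (SFT) over an alphabet $\A$ is obtained by allowing each pattern on a hypercube of side $n$ independently with probability $\alpha$. Suppose that $\alpha|\A|>1$. We prove that, outside an event whose probability is doubly exponentially small in $n$, the random SFT contains a contractible SFT with entropy exponentially close to $\log(\alpha|\A|)$. It then contains a copy of every aperiodic $\Z^d$ subshift of smaller entropy. This removes the periodic marker condition from the embedding theorem of McGoff and Pavlov and answers a question of theirs. We also strengthen their factor theorem, and we exhibit a single subshift that factors onto the random SFT with probability tending to one.
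\end{abstract}

\maketitle

\section{Introduction}

A $\Z^d$ \textbf{subshift} is a closed, translation-invariant subset of $\A^{\Z^d}$, where $\A$ is a finite alphabet. It is a \textbf{shift of finite type} (SFT) if it equals the set $X(\F)$ of configurations avoiding some finite list $\F$ of finite patterns. A continuous shift-commuting map between subshifts is called a \textbf{homomorphism}. Injective homomorphisms are \textbf{embeddings}, and surjective ones are \textbf{factor maps}. The existence of such maps is well understood for mixing SFTs when $d=1$. For $d>1$, the known criteria apply only under strong gluing hypotheses.

McGoff \cite{McGoff} and McGoff and Pavlov \cite{MP1} proposed studying typical SFTs instead. In their model, each pattern on a hypercube of side $n$ is placed in $\F$ with probability $1-\alpha$, independently of the others, and $n$ tends to infinity. We write $\PP$ for the law of $\F$ and call $X(\F)$ the \textbf{random $\Z^d$ SFT}.

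In \cite{MP2}, McGoff and Pavlov embedded a subshift $X$ into the random SFT under the assumption that $X$ factors onto a suitable sequence of finite orbits. They asked whether an embedding can be obtained when $X$ is merely aperiodic \cite[Question 6.1]{MP2}. We show that it can, and that one realization of the random SFT works for all aperiodic $X$ at once. We begin by reviewing what is known.

\subsection{Existing results on factors and embeddings}

The \textbf{period set} of a configuration is the group of translations fixing it. A subshift is \textbf{aperiodic} if all of its points have period set $\{0\}$. We write $X\rightsquigarrow Y$ if the period set of each point of $X$ is contained in the period set of some point of $Y$. This relation is necessary for the existence of a homomorphism from $X$ to $Y$. Topological entropy gives a second obstruction: an embedding of $X$ into $Y$ forces $h(X)\le h(Y)$, and a factor map forces $h(X)\geq h(Y)$.

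For mixing $\Z$ SFTs, the theorems of Krieger \cite{Krieger} and Boyle \cite{Boyle} say that a strict entropy inequality and the appropriate condition on periodic points suffice. In higher dimensions there are further obstructions \cite{BPS}. Embedding theorems for aperiodic domains were obtained by Lightwood \cite{L1,L2} and Bland \cite{Bland}, and we will use the following result of Bland and McGoff. (See Section~\ref{Sect:Prelim} for the finite extension property and contractibility.)

\begin{theorem}[{\cite[Theorem 1.4 and Corollary 1.5]{BM}}]\label{Thm:BM}
Let $X$ be a nonempty aperiodic $\Z^d$ subshift, and let $Y$ be a nonempty $\Z^d$ SFT with the finite extension property. Then there is a homomorphism from $X$ to $Y$. If, in addition, $h(X)<h(Y)$ and no nonzero vector is a period of every point of $Y$, then $X$ embeds into $Y$.
\end{theorem}

Brice\~no, McGoff, and Pavlov \cite{BMP} proved that an SFT with a fixed point and the finite extension property is a factor of every block gluing subshift of larger entropy. In particular, it is a factor of a full shift. Meyerovitch \cite{Mey} extended the theorems of Krieger and Boyle to codomains with what he calls the map extension property. Poirier and Salo \cite{PS} showed that over $\Z^d$ these codomains are exactly the contractible SFTs. We need one direction of this equivalence.

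\begin{theorem}[\cite{Mey,PS}]\label{Thm:MEP}
Let $V$ be a contractible $\Z^d$ SFT, and let $X$ be a $\Z^d$ subshift with $X\rightsquigarrow V$. Then every homomorphism from a subshift of $X$ to $V$ extends to a homomorphism from $X$ to $V$.
\end{theorem}

\subsection{Known properties of random $\Z^d$ SFTs}

Throughout the paper we fix $d\ge1$, an alphabet $\A$, and $\alpha\in(|\A|^{-1},1]$, and we set
\[
h_*=\log(\alpha|\A|)>0.
\]
The entropy of $X(\F)$ converges to $h_*$ in probability \cite[Theorem 1.2]{MP1}. For $d=1$ and $\alpha$ near $1$, it is also known that there is typically a unique irreducible component of positive entropy \cite{McGoff}. The closest predecessor of our work is the following.

\begin{theorem}[{\cite[Theorems 1.11 and 1.12]{MP2}}]\label{Thm:MP}
In each of the following cases there is $\rho>0$ such that the stated event has probability at least $1-e^{-\rho n^d}$ for all large $n$.
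\begin{enumerate}
\item $X(\F)$ factors onto $Y$, where $Y$ is a given SFT with a fixed point, the finite extension property, and $h(Y)<h_*$.
\item $X$ embeds into $X(\F)$, where $X$ is a given subshift satisfying the periodic marker condition and $h(X)<h_*$.
\end{enumerate}
\end{theorem}

The periodic marker condition asks that for each $n$, the subshift $X$ factor onto a finite orbit of size $e^{o(n)}$ whose period lattice has a fundamental parallelotope with negligible $n$-boundary. It implies aperiodicity, but it excludes every subshift without nontrivial finite factors, including all topologically mixing ones.

One cannot improve Theorem~\ref{Thm:MP} by applying Theorem~\ref{Thm:BM} to $X(\F)$ itself. To see why, let $\alpha<1$ and fix a symbol $0\in\A$. With probability $\alpha(1-\alpha)^{|\A|-1}$, the all-$0$ pattern is allowed and every pattern differing from it only at the maximal corner is forbidden. In that case the zero configuration is the only point of $X(\F)$ with finite support, as one sees by considering the lexicographically least site of the support. Hence, with probability bounded away from zero for large $n$, the random SFT is not strongly irreducible, and so it lacks the finite extension property \cite[Proposition 3.2]{BM}.

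\subsection{Main results}

Our first result says that this defect disappears on a subsystem of almost full entropy.

\begin{theorem}\label{Thm:Structure}
There exists $\rho>0$ such that for all large enough $n$, with probability at least $1-\exp(-e^{\rho n})$, the random SFT $X(\F)$ contains a contractible SFT with entropy greater than $h_*-e^{-\rho n}$.
\end{theorem}

The subsystem we construct yields the following embedding theorem.

\begin{theorem}\label{Thm:Embeddings}
There exists $\rho>0$ such that for all large enough $n$, with probability at least $1-\exp(-e^{\rho n})$, every aperiodic $\Z^d$ subshift $X$ with
\[
h(X)\le h_*-e^{-\rho n}
\]
embeds into $X(\F)$.
\end{theorem}

Here $\rho$, the lower bound on $n$, and the exceptional event are all independent of $X$. The entropy threshold is sharp: a given aperiodic subshift $X$ embeds with limiting probability one if $h(X)<h_*$, and with limiting probability zero if $h(X)>h_*$, by the convergence of entropy quoted above.

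Since Theorem~\ref{Thm:Embeddings} is uniform in $X$, a short argument gives a uniform factor theorem.

\begin{theorem}\label{Thm:Factors}
There exists $\rho>0$ such that for all large enough $n$, with probability at least $1-\exp(-e^{\rho n})$, the following hold for every nonempty $\Z^d$ subshift $Y$ with $h(Y)<h_*-e^{-\rho n}$.
\begin{enumerate}
\item If $Y$ is a factor of some full shift, then $X(\F)$ factors onto $Y$.
\item If $Y$ is a contractible SFT, then $X(\F)$ factors onto $Y$ if and only if $X(\F)\rightsquigarrow Y$.
\end{enumerate}
\end{theorem}

By \cite{BMP}, part (1) includes all the codomains of Theorem~\ref{Thm:MP}(1). Part (2) gives an exact criterion for a class of codomains that need not have a fixed point. Finally, \cite[Question 6.3]{MP2} asks whether a fixed subshift can factor onto the random SFT with limiting probability one. The answer is yes.

\begin{corollary}\label{Cor:Cover}
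There is an aperiodic $\Z^d$ subshift $X$, depending only on $d$ and $\A$, such that $\PP(X\text{ factors onto }X(\F))\to1$.
\end{corollary}

The construction in \cite{MP2} arranges patterns with a common periodic boundary along a lattice. An aperiodic subshift need not provide a lattice, so we instead repair a configuration one large hypercube at a time, leaving the outside unchanged. For a prescribed hypercube, such a repair fails with probability bounded away from zero when $\alpha<1$, since there may be no legal symbol at a corner. In Section~\ref{Sect:Second} we show that the corners are the only significant source of failure, and that allowing the size of the hypercube to vary makes failure doubly exponentially unlikely. In Section~\ref{Sect:Embeddings} we combine many repairs to prove Theorems~\ref{Thm:Structure} and \ref{Thm:Embeddings}. Section~\ref{Sect:Factors} treats factor maps.

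\section{Preliminaries}\label{Sect:Prelim}

\subsection{Subsets of $\Z^d$}

Intervals are intervals of integers, and the length of an interval is its cardinality. Distances are measured in the $\ell_\infty$ norm $\|\cdot\|$. Let $F_k=[0,k)^d$ and $B_r=[-r,r]^d$. A \textbf{$k$-cube} is a translate of $F_k$, and a \textbf{hypercube} is a $k$-cube for some $k$. We say that a set $E$ \textbf{cuts} a set $H$ if $H$ meets both $E$ and its complement.

\begin{lemma}\label{Lemma:Diagonal}
Let $g>2dk$ and $H=p+F_{gm}$, and define the diagonal $m$-cubes of $H$ by
\[
H^i=p+(i-1)(m,\dots,m)+F_m,\qquad 1\le i\le g.
\]
Given at most $k$ hypercubes, some $H^i$ is cut by none of them.
\end{lemma}

\begin{proof}
If a hypercube $E$ cuts $H^i$, then on some coordinate axis the projection of $H^i$ contains an endpoint of the projection of $E$. On each axis the projections of the $H^i$ are disjoint. Thus $E$ cuts at most $2d$ of them.
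\end{proof}

\subsection{$\Z^d$ symbolic dynamics}

The shift action is given by $(\sigma_px)(q)=x(p+q)$. A \textbf{pattern} on $E\subset\Z^d$ is a function from $E$ to the alphabet, and subpatterns are compared up to translation. A \textbf{$k$-pattern} is a pattern on a $k$-cube. We write $\mathcal L_E(X)$ for the set of restrictions to $E$ of points of $X$, so that $h(X)=\lim_k k^{-d}\log|\mathcal L_{F_k}(X)|$.

\begin{definition}[\cite{BMP}]
An SFT $X$ has the \textbf{finite extension property} if there are a finite list of forbidden patterns defining $X$ and a number $r$ such that the following holds: whenever a pattern on a set $E$ extends to a pattern on $E+B_r$ containing nothing from the list, it extends to a point of $X$.
\end{definition}

\begin{definition}[\cite{PS}]
A subshift $X$ is \textbf{contractible} if there is a homomorphism $\Theta:\{0,1\}^{\Z^d}\times X\times X\to X$ such that $\Theta(\bar0,x,x')=x$ and $\Theta(\bar1,x,x')=x'$ for all $x,x'\in X$. Here $\bar0$ and $\bar1$ are the constant configurations.
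\end{definition}

Being a contractible SFT is invariant under conjugacy.

\subsection{Allowed patterns and random $\Z^d$ SFTs}

We refer to $n$-cubes as \textbf{windows}. Thus $x\in X(\F)$ exactly when no window carries a pattern from the random set $\F\subset\A^{F_n}$.

Harris's inequality \cite{Harris} states that two increasing functions of finitely many independent bits are nonnegatively correlated. We also need Janson's inequality \cite{Janson} with weights. The usual proof applies, and we include it for convenience.

\begin{lemma}\label{Lemma:Janson}
Let $(W_u)$ be a finite family of nonempty subsets of $\A^{F_n}$, let $c_u>0$, and let $\xi_u$ be the indicator of the event $W_u\cap\F=\varnothing$. Put
\[
Z=\sum_uc_u\xi_u,\qquad \Delta=\sum_{(u,v):\,W_u\cap W_v\ne\varnothing}c_uc_v\,\EE[\xi_u\xi_v].
\]
Then $\PP(Z\le\EE Z-t)\le\exp(-t^2/(2\Delta))$ for all $t>0$.
\end{lemma}

\begin{proof}
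Let $\Psi(s)=\EE e^{-sZ}$ for $s\geq0$. Given $u$, write $Z=Z'+Z''$, where $Z'$ collects the terms with $W_v\cap W_u\ne\varnothing$. Then $Z''$ is independent of $\xi_u$, and conditioning on $\xi_u=1$ leaves a product measure. By Harris's inequality,
\[
\EE[e^{-sZ}\mid\xi_u=1]\ge\EE[e^{-sZ'}\mid\xi_u=1]\,\EE e^{-sZ''}\ge\bigl(1-s\,\EE[Z'\mid\xi_u=1]\bigr)\Psi(s).
\]
Multiplying by $c_u\EE\xi_u$ and summing gives $-\Psi'(s)\ge(\EE Z-s\Delta)\Psi(s)$. Hence $\log\Psi(s)\le-s\,\EE Z+s^2\Delta/2$. Now apply Markov's inequality to $e^{-sZ}$ with $s=t/\Delta$.
\end{proof}

\subsection{Marker shifts}

We now describe the subsystem that will be found inside $X(\F)$. Let $J=13^d$.

\begin{definition}
Let $L\ge1$ and $Q\geq 2$. Consider configurations in which each site is either blank or a \textbf{center}, and each center has a \textbf{color} in $[1,J]$ and a \textbf{label} in $[1,Q]$. The \textbf{marker shift} $M_{L,Q}$ is the SFT defined by the following rules:
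\begin{itemize}
\item[(M1)] distinct centers are at distance greater than $L$;
\item[(M2)] distinct centers of the same color are at distance greater than $6L$;
\item[(M3)] every site is \textbf{covered}, that is, within distance $L$ of a center.
\end{itemize}
\end{definition}

A subset of $p+B_{6L}$ whose points are at mutual distance greater than $L$ has at most $J$ elements, because the corresponding translates of $[0,L]^d$ are disjoint subsets of a $(13L+1)$-cube. Consequently, if a configuration satisfies (M1) and (M2) and the site $p$ is not covered, then some color is unused in $p+B_{6L}$. We may then make $p$ a center, with the least such color and label $1$, without violating (M1) or (M2). We call this \textbf{adding a center} at $p$.

The next lemma rests on the standard greedy argument from Krieger's marker lemma \cite{Krieger}.

\begin{lemma}\label{Lemma:Marker}
The SFT $M=M_{L,Q}$ has the finite extension property, is contractible, and contains a point with period set $\{0\}$. Moreover, $h(M)\ge(L+1)^{-d}\log Q$.
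\end{lemma}

\begin{proof}
Place a center at $(L+1)v$ for each $v\in\Z^d$, colored according to the class of $v$ modulo $6\Z^d$. Every choice of labels gives a point of $M$, which proves the entropy bound. Using label $2$ at exactly one center gives a point with period set $\{0\}$.

Define $M$ by forbidding the two-site patterns that violate (M1) or (M2) and the blank pattern on $B_L$. Given a pattern on $E+B_L$ containing none of these, extend it by blanks. Then run through the sites of $\Z^d$ in any order, adding a center at each site that is not yet covered. The result lies in $M$. It is unchanged on $E$, since all sites of $E$ were covered from the start. This proves the finite extension property.

By (M2) and (M3), no point of $M$ has a period $p$ with $0<\|p\|\le6L$. By compactness, there is a clopen partition $U_1,\dots,U_k$ of $M$ with $U_i\cap\sigma_pU_i=\varnothing$ for all such $p$ and all $i$. Given $(t,z,z')\in\{0,1\}^{\Z^d}\times M\times M$, keep the centers $p$ of $z$ for which $t$ vanishes on $p+B_{6L}$, and the centers $p$ of $z'$ for which $t(p)=1$. With their colors and labels, these centers satisfy (M1) and (M2). For $i=1,\dots,k$ in turn, add a center at every uncovered site $p$ with $\sigma_pz\in U_i$. Sites treated in the same round are more than $6L$ apart, so they do not interfere with each other. The outcome $\Theta(t,z,z')$ lies in $M$ and is given by a local rule. It equals $z$ if $t=\bar0$ and $z'$ if $t=\bar1$.
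\end{proof}

\section{Second moment method}\label{Sect:Second}

In this section we show that a suitable pattern, legal or not, can be overwritten on a large hypercube in many ways so that every window meeting the hypercube avoids $\F$.

\subsection{Patchworks and fillings}

Fix a symbol $0\in\A$ and a number $\beta\in(|\A|^{-1},\alpha)$. Set
\[
g=2d(J+1)+1,\qquad K=g(J+1),
\]
\[
m=\lfloor n/(2g)\rfloor,\qquad L=\lceil e^{\gamma n}\rceil,\qquad N=\lfloor\sqrt L/n\rfloor,\qquad \ell=\lfloor L/2-2\sqrt L\rfloor .
\]
Here $\gamma>0$ is a small constant depending only on $d$, $\A$, and $\alpha$. It is restricted in the proofs of Lemmas~\ref{Lemma:Admissible} and \ref{Lemma:Moment}, in terms of constants that do not depend on it. The letters $C$ and $c$ denote positive constants that depend only on $d$, $\A$, and $\alpha$ and may change from line to line. All statements in Sections~\ref{Sect:Second} and \ref{Sect:Embeddings} are for $n$ sufficiently large in terms of these data.

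A pattern on a hypercube is \textbf{nonrepetitive} if its subpatterns on distinct $m$-cubes are distinct. An $m$-pattern is \textbf{heavy} if the proportion of its sites carrying $0$ exceeds $(\beta+|\A|^{-1})/2$, and it is \textbf{light} otherwise.

\begin{definition}
A pattern $b$ on $B_{3L}$ is a \textbf{patchwork} if there are $k\le J$ and nonrepetitive patterns $w_0,\dots,w_k$ on hypercubes $E_0=B_{3L},E_1,\dots,E_k$ such that for each $p\in B_{3L}$ we have $b(p)=w_j(p)$, where $j$ is the largest index with $p\in E_j$.
\end{definition}

We will overwrite patchworks in two modes, which can later be told apart by counting zeros. Each mode is specified by a radius $r_0$ and a probability vector $\nu$ on $\A$.
\begin{itemize}
\item In the \textbf{heavy mode}, $r_0=L$, $\nu(0)=\beta$, and the other symbols have equal probability.
\item In the \textbf{light mode}, $r_0=\ell$ and $\nu$ is uniform.
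\end{itemize}
In both modes, $\max_a\nu(a)\le\beta$. The rest of this section applies to either mode. Let
\[
\RR=\{r_0+tn:0\le t<N\}.
\]
Every $r\in\RR$ satisfies $r_0\le r\le r_0+\sqrt L$ and $L/4\le r\le2L$. A \textbf{filling} of radius $r\in\RR$ is a pattern $u\in\A^{B_r}$. We define a probability measure on the set of all fillings by
\[
\mu(u)=\frac1N\prod_{p\in B_r}\nu(u(p)).
\]
Let $\D_r$ be the set of windows that meet $B_r$. These windows lie in $B_{3L}$, and there are $(2r+n)^d\le(5L)^d$ of them. For a pattern $b$ on $B_{3L}$, let $b[u]$ be the pattern equal to $u$ on $B_r$ and to $b$ elsewhere, and let
\[
W(b,u)=\bigl\{b[u]|_D:D\in\D_r\bigr\}\subset\A^{F_n}.
\]

\begin{definition}
A filling $u$ is \textbf{allowed} for $b$ if $W(b,u)\cap\F=\varnothing$. It is \textbf{admissible} for $b$ if
\begin{itemize}
\item[(A1)] $u$ is nonrepetitive;
\item[(A2)] no $m$-pattern occurs in both $u$ and $b$;
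\item[(A3)] all $m$-patterns in $u$ are heavy (in the heavy mode), or all are light (in the light mode).
\end{itemize}
\end{definition}

Admissibility does not depend on $\F$. The random variable of interest is the weighted count
\[
Z(b)=\sum_{u\text{ admissible and allowed for }b}\mu(u)\,\alpha^{-|W(b,u)|},
\]
and the goal of this section is the following estimate.

\begin{theorem}\label{Thm:Repair}
In either mode, every patchwork $b$ satisfies
\[
\PP\bigl(Z(b)<1/2\bigr)\le\exp(-e^{cn}).
\]
\end{theorem}

We begin with the first moment.

\begin{lemma}\label{Lemma:Admissible}
For every pattern $b$ on $B_{3L}$, we have $\EE Z(b)\ge3/4$. Also, there exists a nonrepetitive pattern on $B_{3L}$.
\end{lemma}

\begin{proof}
By the choice of weights, $\EE Z(b)$ is the $\mu$-measure of the set of admissible fillings. Consider a pattern with independent $\nu$-distributed symbols on a hypercube contained in $B_{3L}$. Two distinct $m$-cubes can be written as $H$ and $H+t$ with $t$ lexicographically positive. Reveal the symbols in lexicographic order. For the two subpatterns to agree, each symbol in $H+t$ must equal a specified earlier symbol, and this has probability at most $\beta^{m^d}$. The same bound holds for the probability that a given $m$-cube carries a given $m$-pattern of $b$. By Hoeffding's inequality, a given $m$-cube violates (A3) with probability at most $e^{-cm^d}$. Since $m^d\ge n/(3g)$, one of (A1)--(A3) fails with probability at most $CL^{2d}e^{-cn}$. This tends to zero if $\gamma$ is small enough, and both claims follow.
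\end{proof}

\subsection{Traces of windows}

Fix $r\in\RR$. The \textbf{trace} of $D\in\D_r$ is $D\cap B_r$. It is a product of $d$ intervals, called its \textbf{sides}, from the family
\[
\I=\bigl\{[a,a+n)\cap[-r,r]:-r-n<a\le r\bigr\}.
\]
Distinct values of $a$ give distinct intervals, so windows in $\D_r$ correspond bijectively to elements of $\I^d$. An interval in $\I$ that omits $r$ is determined by its right endpoint, and one that omits $-r$ is determined by its left endpoint.

Part (2) of the next lemma adapts the repeat covers of \cite{MP1} to windows that protrude from $B_r$.

\begin{lemma}\label{Lemma:Traces}
Let $R\subset\D_r$, and let $S$ be the union of the traces of the windows in $R$.
\begin{enumerate}
\item We have $|R|\le(1+n/r)^d|S|$.
\item If the trace of each window in $R$ has a side of length at least $\lambda>0$, then $S$ is the union of the traces of at most $d2^d|S|/\lambda$ windows from $R$.
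\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first claim that a set $U\subset[-r,r]$ contains at most $(1+n/r)|U|$ intervals of $\I$. If $U=[-r,r]$, this holds because $|\I|=2r+n$. Otherwise, choose $x\in[-r,r]\setminus U$. Sending each interval of $\I$ contained in $U$ to its endpoint nearest to $x$ is an injection into $U$, and the claim follows.

For $0\le j\le d$, let $s_j$ be the number of tuples $(I_1,\dots,I_j,x_{j+1},\dots,x_d)$ in $\I^j\times[-r,r]^{d-j}$ such that
\[
I_1\times\dots\times I_j\times\{x_{j+1}\}\times\dots\times\{x_d\}\subset S.
\]
Fixing all entries except the $j$th and applying the claim gives $s_j\le(1+n/r)s_{j-1}$. Since $s_0=|S|$ and $s_d\ge|R|$, we obtain (1).

(2) Fix $i\in[1,d]$. Consider the windows in $R$ whose traces have $i$th side of length at least $\lambda$, and group them according to the other sides $(I_j)_{j\ne i}$. In each group, let $U$ be the union of the $i$th sides, and keep a minimal subfamily whose $i$th sides still cover $U$. By minimality, no point lies in three of the retained intervals. So at most $2|U|/\lambda$ windows are kept from the group, and the union of its traces is unchanged.

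For $I\in\I$, let $e(I)$ be the right endpoint of $I$ if $r\notin I$, and the left endpoint otherwise. The map $e$ is at most two-to-one. For each group, $S$ contains the $|U|$ points $x$ with $x_i\in U$ and $x_j=e(I_j)$ for all $j\ne i$. Each point of $S$ arises in this way from at most $2^{d-1}$ groups. Thus the sum of $|U|$ over all groups is at most $2^{d-1}|S|$. Taking the windows kept for $i=1,\dots,d$ proves (2).
\end{proof}

Call $D\in\D_r$ a \textbf{corner window} if all sides of its trace have length less than $n/2$. For each length less than $n$, there are just two intervals of that length in $\I$. Hence there are at most $n^d$ corner windows, and for any $\lambda$, at most $(2\lambda)^d$ of them have traces with all sides of length at most $\lambda$. Every corner window contains a $gm$-cube disjoint from $B_r$, since $gm\le n/2$.

Given $b$, say that an $n$-pattern \textbf{fits} $D\in\D_r$ if, when placed on $D$, it agrees with $b$ on $D\setminus B_r$.

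\begin{lemma}\label{Lemma:Moment}
There is a constant $\theta<1$ with the following property. Let $b$ be a pattern on $B_{3L}$, let $\D\subset\D_r$, and let $\B\subset\A^{F_n}$ with $|\B|\le L^{d+1}$. Suppose that for each corner window $D\in\D$, at most $K$ patterns of $\B$ fit $D$. For $v\in\A^{B_r}$, let
\[
R(v)=\{D\in\D:b[v]|_D\in\B\},
\]
and let $S(v)$ be the union of the traces of these windows. If $v$ has independent $\nu$-distributed symbols, then for all $s\ge1$,
\[
\EE_v\bigl[\alpha^{-|R(v)|}\mathbf 1_{\{|S(v)|=s\}}\bigr]\le C\theta^s.
\]
\end{lemma}

\begin{proof}
Suppose that $|S(v)|=s$. We select a small subfamily of $R(v)$ whose traces cover $S(v)$. To the noncorner windows of $R(v)$, apply Lemma~\ref{Lemma:Traces}(2) with $\lambda=n/2$. This selects at most $Cs/n$ windows. For the corner windows, take $\lambda=s^{1/(d+1)}$. Select all those whose traces have every side shorter than $\lambda$, and apply Lemma~\ref{Lemma:Traces}(2) to the rest. This selects at most
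\[
(2\lambda)^d+d2^ds/\lambda\le Cs^{d/(d+1)}
\]
corner windows.

The \emph{record} of $v$ is the set of pairs $(D,b[v]|_D)$ with $D$ selected. It determines $S(v)$ and $v|_{S(v)}$. Therefore each record arising from a $v$ with $|S(v)|=s$ has probability at most $\beta^s$.

We now count these records. For a pair with a noncorner window, there are at most $(5L)^dL^{d+1}<L^{2d+2}$ possibilities. For a pair with a corner window $D$, there are at most $K(2s)^d$ possibilities, since the sides of the trace have length at most $s$ and the pattern must fit $D$. As $\log L\le2\gamma n$, the number of records is at most
\[
L^{(2d+2)Cs/n}\bigl(1+K(2s)^d\bigr)^{Cs^{d/(d+1)}}\le e^{C'\gamma s+f(s)},
\]
where the constant $C'$ and the function $f$ depend only on $d$, and $f(s)=o(s)$. By Lemma~\ref{Lemma:Traces}(1), the expectation in the statement is at most
\[
\Bigl(\beta\,\alpha^{-(1+4n/L)^d}e^{C'\gamma}\Bigr)^se^{f(s)}.
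\]
Fix $\beta/\alpha<\theta'<\theta<1$. If $\gamma$ is small enough and $n$ is large, the quantity in parentheses is at most $\theta'$. Finally, $(\theta')^se^{f(s)}\le C\theta^s$.
\end{proof}

The following crude consequence requires no assumption about corner windows. It will be used in Section~\ref{Sect:Embeddings}.

\begin{corollary}\label{Cor:Crude}
For every pattern $b$ on $B_{3L}$ and every $\B\subset\A^{F_n}$ with $|\B|\le L^{d+1}$,
\[
\sum_u\mu(u)\,\alpha^{-|W(b,u)\cap\B|}\le C\alpha^{-n^d},
\]
where the sum runs over all fillings.
\end{corollary}

\begin{proof}
For each radius, apply Lemma~\ref{Lemma:Moment} with $\D$ equal to the set of noncorner windows. Summing over $s$ gives $\EE_v[\alpha^{-|R(v)|}]\le C$. It remains to note that $|W(b,v)\cap\B|\le|R(v)|+n^d$.
\end{proof}

\subsection{The overlap of two fillings}

The patchwork structure is used in the next lemma, which shows that most pairs of radii cannot interact through their corners.

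\begin{lemma}\label{Lemma:Corners}
Let $b$ be a patchwork, and let $r'\in\RR$. There is a set $\RR(r')\subset\RR$ with at most $Kn^d$ elements such that the following hold for every filling $u$ admissible for $b$ and every corner window $D'\in\D_{r'}$.
\begin{enumerate}
\item At most $K$ patterns of $W(b,u)$ fit $D'$.
\item If the radius of $u$ is not in $\RR(r')$, then no pattern of $W(b,u)$ fits $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_j$ and $E_j$, for $0\le j\le k$, be as in the definition of a patchwork. For a corner window $D'\in\D_{r'}$, fix a $gm$-cube $H\subset D'\setminus B_{r'}$, with diagonal $m$-cubes $H^1,\dots,H^g$. Let $P(D')$ be the set of windows $D'+t$ such that, for some $i$ and $j$,
\[
H^i+t\subset E_j\quad\text{and}\quad w_j|_{H^i+t}=b|_{H^i}.
\]
Each $w_j$ is nonrepetitive, so each pair $(i,j)$ accounts for at most one $t$. Thus $|P(D')|\le g(J+1)=K$. Note that $P(D')$ does not depend on any filling.

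Let $u$ be admissible with radius $r$, and suppose that $b[u]|_D$ fits $D'$, where $D=D'+t\in\D_r$. By Lemma~\ref{Lemma:Diagonal}, some $H^i+t$ is cut by none of $E_1,\dots,E_k,B_r$. We have $b[u]|_{H^i+t}=b|_{H^i}$, so (A2) shows that $H^i+t$ is not contained in $B_r$. It is therefore disjoint from $B_r$, and $b[u]$ agrees on it with $w_j$, where $j$ is the largest index such that $H^i+t\subset E_j$. It follows that $D\in P(D')$, which proves (1). It also follows that $B_r$ cuts $D$.

Distinct radii in $\RR$ differ by at least $n$, so any given window is cut by $B_r$ for at most one $r\in\RR$. Hence (2) holds if we let $\RR(r')$ be the set of $r\in\RR$ such that $B_r$ cuts a member of $P(D')$ for some corner window $D'\in\D_{r'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Repair}]
Apply Lemma~\ref{Lemma:Janson} to the admissible fillings, with $W_u=W(b,u)$ and $c_u=\mu(u)\alpha^{-|W_u|}$. Since $\EE[\xi_u\xi_v]=\alpha^{|W_u\cup W_v|}$, we have
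\[
\Delta=\sum_{(u,v):\,W_u\cap W_v\ne\varnothing}\mu(u)\mu(v)\,\alpha^{-|W_u\cap W_v|}.
\]
Fix an admissible $u$ of radius $r$, and fix $r'\in\RR$. By Lemma~\ref{Lemma:Corners}(1), we may apply Lemma~\ref{Lemma:Moment} at radius $r'$ with $\D=\D_{r'}$ and $\B=W_u$. As $|W_u\cap W_v|\le|R(v)|$, the fillings $v$ of radius $r'$ contribute at most
\[
\frac{\mu(u)}N\,\EE_v\bigl[\alpha^{-|R(v)|}\mathbf 1_{\{R(v)\ne\varnothing\}}\bigr]
\]
to $\Delta$. The expectation is at most $\sum_{s\ge1}C\theta^s\le C$. If $r\notin\RR(r')$, then $R(v)$ contains no corner window, so $R(v)\ne\varnothing$ implies $|S(v)|\ge n/2$. In that case the expectation is at most $C\theta^{n/2}$.

The fillings of each radius have total $\mu$-measure $1/N$, and at most $Kn^dN$ pairs $(r,r')$ satisfy $r\in\RR(r')$. Therefore
\[
\Delta\le\frac{Cn^d}N+C\theta^{n/2}\le e^{-cn}.
\]
By Lemma~\ref{Lemma:Admissible} and Lemma~\ref{Lemma:Janson} with $t=1/4$, the probability that $Z(b)<1/2$ is at most $\exp(-1/(32\Delta))$. This gives the theorem.
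\end{proof}

\section{Embeddings}\label{Sect:Embeddings}

Theorems~\ref{Thm:Structure} and \ref{Thm:Embeddings} will both follow from the next statement.

\begin{theorem}\label{Thm:MarkerEmbeds}
There is a constant $C_1$ such that, for $Q=\lfloor\exp(h_*L^d-C_1L^{d-1/2})\rfloor$,
\[
\PP\bigl(M_{L,Q}\text{ embeds into }X(\F)\bigr)\ge1-\exp(-e^{cn}).
\]
\end{theorem}

Given a point of the marker shift, we first write heavy fillings around its centers, one color at a time, to obtain a point of $X(\F)$. Constructions of homomorphisms in boundedly many stages appear in \cite{L2,BM}, where a gluing hypothesis makes each stage possible. Here Theorem~\ref{Thm:Repair} plays that role. We then write a light filling around each center to store its color and label.

\subsection{Types}

For $z\in M_{L,Q}$ and a center $p$ of color $j$, define, by recursion on $j$,
\[
\tau_z(p)=\Bigl(j,\ \bigl\{(q-p,\tau_z(q)):q\in p+B_{5L}\text{ is a center of color less than }j\bigr\}\Bigr).
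\]
Define also
\[
\bar\tau_z(p)=\Bigl(J+1,\ \bigl\{(q-p,\tau_z(q)):q\in p+B_{5L}\text{ is a center}\bigr\}\Bigr).
\]
The objects arising in these two ways are called \textbf{types}. They do not involve the labels, so the set of types is independent of $Q$. Note that $\bar\tau_z(p)$ determines the color of $p$, through the pair with $q=p$.

The first entry of a type is its \textbf{level}. The types listed in its second entry are its \textbf{parents}, and its \textbf{ancestors} are its parents, their parents, and so on. The second entry consists of at most $J$ pairs, and parents have lower level, so every type has at most $C$ ancestors. If $t_j$ is the number of types of level at most $j$, then $t_0=0$ and $t_j\le t_{j-1}+(1+(11L)^dt_{j-1})^J$. Hence there are at most $L^C$ types in all.

Fix a nonrepetitive pattern $w_0$ on $B_{3L}$. Suppose that a nonrepetitive heavy-mode filling $u_{\tau'}$ has been chosen for each parent $\tau'$ of a type $\tau$. We then define a patchwork $b_\tau$ as follows. Start with $w_0$. For each pair $(t,\tau')$ listed in $\tau$, in order of increasing level of $\tau'$, overwrite with the translate of $u_{\tau'}$ centered at $t$, ignoring sites outside $B_{3L}$. Translates with the same level are disjoint by (M2), so $b_\tau$ is well defined.

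\begin{definition}
The set $\F$ is \textbf{good} if one can choose heavy-mode fillings $u_\tau$, for all types $\tau$ of level at most $J$, so that
\begin{itemize}
\item[(G1)] $u_\tau$ is admissible and allowed for $b_\tau$ whenever $\tau$ has level at most $J$;
\item[(G2)] $Z(b_\tau)\ge1/2$ in the light mode whenever $\tau$ has level $J+1$.
\end{itemize}
\end{definition}

The patchworks $b_\tau$ now depend on $\F$, so Theorem~\ref{Thm:Repair} cannot be applied to them directly. We deal with this by choosing the fillings at random and changing the order of integration, in the spirit of the planting method for random constraint satisfaction problems \cite{ACO}.

\begin{lemma}\label{Lemma:Good}
We have $\PP(\F\text{ is good})\ge1-\exp(-e^{cn})$.
\end{lemma}

\begin{proof}
We evaluate $Z(b_\tau)$ in the heavy mode if $\tau$ has level at most $J$, and in the light mode otherwise. Given $\F$, process the types in a fixed order of nondecreasing level, as follows. If some parent of $\tau$ has received no filling, skip $\tau$. Otherwise $b_\tau$ is defined, and we say that $\tau$ \emph{fails} if $Z(b_\tau)<1/2$. If $\tau$ is not skipped, does not fail, and has level at most $J$, choose $u_\tau$ among the admissible allowed fillings for $b_\tau$, using fresh randomness and giving $u$ probability
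\[
\frac{\mu(u)\,\alpha^{-|W(b_\tau,u)|}}{Z(b_\tau)}.
\]
If no type fails, then none is skipped, and $\F$ is good. So it suffices to bound the probability, over both $\F$ and the random choices, that some type fails.

Fix $\tau$, and list its ancestors as $\tau_1,\dots,\tau_k$ in the order of processing. The parents of each $\tau_i$ occur earlier in this list. Consider sequences $\mathbf u=(u_1,\dots,u_k)$ in which each $u_i$ is admissible for the patchwork $b_{\tau_i}$ determined by $u_1,\dots,u_{i-1}$. The set of these sequences does not depend on $\F$. Each of them determines sets $W_i=W(b_{\tau_i},u_i)$ and a patchwork $b_\tau(\mathbf u)$.

Given $\F$ and the earlier choices, the law of the choice at a type depends only on the fillings of its parents. Hence, given $\F$, the probability that $\tau_1,\dots,\tau_k$ receive $u_1,\dots,u_k$ and $\tau$ fails is at most
\[
\mathbf 1_{\{Z(b_\tau(\mathbf u))<1/2\}}\prod_{i=1}^k2\mu(u_i)\,\alpha^{-|W_i|}\,\mathbf 1_{\{W_i\cap\F=\varnothing\}}.
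\]
For fixed $\mathbf u$, the first indicator is increasing in $\F$ and the product is decreasing in $\F$. By Harris's inequality and Theorem~\ref{Thm:Repair}, the expectation of this expression is at most
\[
\exp(-e^{cn})\;\alpha^{|W_1\cup\dots\cup W_k|}\prod_{i=1}^k2\mu(u_i)\alpha^{-|W_i|}
=\exp(-e^{cn})\prod_{i=1}^k2\mu(u_i)\alpha^{-|W_i\cap\B_i|},
\]
where $\B_i=W_1\cup\dots\cup W_{i-1}$. Both $b_{\tau_i}$ and $\B_i$ depend only on $u_1,\dots,u_{i-1}$, and $|\B_i|\le k(5L)^d\le L^{d+1}$. We may therefore sum over $u_k$, then over $u_{k-1}$, and so on, using Corollary~\ref{Cor:Crude} each time. This shows that $\tau$ fails with probability at most $(C\alpha^{-n^d})^k\exp(-e^{cn})$.

Since $k\le C$ and there are at most $L^C$ types, the probability that some type fails is at most $\exp(Cn^d-e^{cn})$. The lemma follows on decreasing $c$.
\end{proof}

\subsection{Construction of the embedding}

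\begin{proof}[Proof of Theorem~\ref{Thm:MarkerEmbeds}]
By Lemma~\ref{Lemma:Good}, it is enough to construct an embedding when $\F$ is good. Fix fillings $u_\tau$ satisfying (G1) and (G2).

\smallskip
\emph{Step 1: a homomorphism.} Let $z\in M_{L,Q}$. We define partial configurations $y_0,\dots,y_J$, starting with the empty configuration $y_0$. To obtain $y_j$ from $y_{j-1}$, write $u_{\tau_z(p)}$ centered at $p$ for every center $p$ of color $j$, overwriting any symbols already present. Call the region written for $p$ its \emph{heavy box}. Heavy boxes have radius between $L$ and $2L$. By (M2), the set $p+B_{3L}$ meets no other heavy box of the same color as $p$.

We claim that no window contained in the domain of $y_j$ carries a pattern from $\F$. Assume this for $j-1$, and let $D$ be a window in the domain of $y_j$. If $D$ meets no heavy box of color $j$, then it lies in the domain of $y_{j-1}$ and its pattern is unchanged. Suppose instead that $D$ meets the heavy box of a center $p$ of color $j$, and let $\tau=\tau_z(p)$. Every heavy box meeting $p+B_{3L}$ has its center in $p+B_{5L}$. So the translate of $b_\tau$ centered at $p$ agrees with $y_{j-1}$ wherever both are defined. Consequently $y_j|_D\in W(b_\tau,u_\tau)$, and this set is disjoint from $\F$ by (G1). The claim follows.

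By (M3), $y_J$ is defined on all of $\Z^d$, and so $y_J\in X(\F)$. For every center $p$ we have
\begin{equation}\label{Eqn:Context}
y_J|_{p+B_{3L}}=b_{\bar\tau_z(p)}.
\end{equation}
A window meets at most one heavy box of each color. By Lemma~\ref{Lemma:Diagonal}, it contains an $m$-cube that no heavy box cuts. On that $m$-cube, $y_J$ agrees with the last filling written there. By (A3),
\begin{equation}\label{Eqn:Heavy}
\text{every window of $y_J$ contains a heavy $m$-pattern.}
\end{equation}

\smallskip
\emph{Step 2: codewords.} Let $\tau$ have level $J+1$. By (G2), there is a light-mode radius $r$ whose fillings contribute at least $1/(2N)$ to $Z(b_\tau)$. Let $G_\tau$ be the set of fillings of this radius that are admissible and allowed for $b_\tau$. Each contributes at most $N^{-1}|\A|^{-(2r+1)^d}\alpha^{-(2r+n)^d}$. Both $2r+1$ and $2r+n$ are within $5\sqrt L$ of $L$, so
\begin{equation}\label{Eqn:Many}
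|G_\tau|\ge\tfrac12|\A|^{(2r+1)^d}\alpha^{(2r+n)^d}\ge\exp\bigl(h_*L^d-CL^{d-1/2}\bigr).
\end{equation}

Let $\kappa=\ell-\lceil2\sqrt L\rceil$, and call the restriction of a light-mode filling to $B_\kappa$ its \emph{core}. Run through the pairs $(\tau,a)$, where $\tau$ has level $J+1$ and $a\in[1,Q]$. For each pair, choose a \emph{codeword} $v_{\tau,a}\in G_\tau$ whose core does not occur anywhere in a previously chosen codeword.

To see that this is possible, note that a codeword has at most $L^d$ subpatterns of shape $B_\kappa$. Also, at most $|\A|^{|B_r\setminus B_\kappa|}\le\exp(CL^{d-1/2})$ members of $G_\tau$ have a given core. There are at most $L^CQ$ pairs, so at most $Q\exp(CL^{d-1/2})$ members of $G_\tau$ are excluded at any step. By \eqref{Eqn:Many}, a choice remains if $C_1$ is large enough.

Define $\phi(z)$ by overwriting $y_J$, around each center $p$, with the codeword $v_{\bar\tau_z(p),a}$ centered at $p$, where $a$ is the label of $p$. Call the region written for $p$ its \emph{light box}. Light boxes have radius at most $\ell+\sqrt L\le L/2-\sqrt L$. By (M1), they are more than $2\sqrt L$ apart, and so a window meets at most one of them. By \eqref{Eqn:Context}, a window meeting the light box of $p$ carries a pattern from $W(b_\tau,v_{\tau,a})$ with $\tau=\bar\tau_z(p)$, and this set is disjoint from $\F$. All other windows are unchanged. Thus $\phi(z)\in X(\F)$.

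The construction commutes with translations, and each symbol of $\phi(z)$ depends on $z$ only within a bounded distance. Hence $\phi$ is a homomorphism.

\smallskip
\emph{Step 3: injectivity.} Suppose that $\phi(z)=\phi(z')=y$, and let $p$ be a center of $z$. By (A3), all $m$-patterns of $y$ inside $p+B_\ell$ are light. Applying \eqref{Eqn:Heavy} to $z'$, we see that every window inside $p+B_\ell$ meets a light box of $z'$. Two such windows that differ by a unit vector must meet the same light box, since distinct light boxes are more than $2\sqrt L>n$ apart. Therefore all these windows meet a single light box $p'+B_{r'}$ of $z'$. Considering the windows at the minimal and maximal corners of $p+B_\ell$, we obtain
\[
\|p-p'\|\le r'-\ell+n\le2\sqrt L.
\]
It follows that $p+B_\kappa$ and $p'+B_\kappa$ both lie in $(p+B_\ell)\cap(p'+B_\ell)$.

Let $v_{\tau,a}$ be the codeword written at $p$ for $z$, and let $v_{\tau',a'}$ be the one written at $p'$ for $z'$. We have shown that the core of each occurs in the other. By the choice of codewords, $(\tau,a)=(\tau',a')$. The core of this codeword then occurs in it centered at both $0$ and $p'-p$, so $p=p'$ by (A1). Thus $p$ is a center of $z'$, with the same color and label as in $z$. By symmetry, $z=z'$.
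\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Structure} and \ref{Thm:Embeddings}]
Take $Q$ and $c$ from Theorem~\ref{Thm:MarkerEmbeds}, and let $0<\rho<\min(c,\gamma/2)$. By Lemma~\ref{Lemma:Marker}, for large $n$,
\[
h(M_{L,Q})\ge\frac{\log Q}{(L+1)^d}\ge h_*-CL^{-1/2}>h_*-e^{-\rho n}.
\]
With probability at least $1-\exp(-e^{\rho n})$, there is an embedding $\phi$ of $M_{L,Q}$ into $X(\F)$. Its image is conjugate to $M_{L,Q}$, so it is a contractible SFT of the same entropy. This proves Theorem~\ref{Thm:Structure}.

By Lemma~\ref{Lemma:Marker} and Theorem~\ref{Thm:BM}, every aperiodic subshift with entropy at most $h_*-e^{-\rho n}$ embeds into $M_{L,Q}$. Composing with $\phi$ proves Theorem~\ref{Thm:Embeddings}.
\end{proof}

\section{Factors}\label{Sect:Factors}

To construct a factor map, we define a surjection on a subshift of $X(\F)$ and then extend it. Extension properties are used to produce factor maps in a similar way in \cite{Boyle,Mey,PS}. We need the following lemma, which is essentially due to Desai \cite{Desai}.

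\begin{lemma}\label{Lemma:Cover}
Let $V$ be a nonempty $\Z^d$ SFT, let $\pi:V\to Y$ be a factor map, and let $\epsilon>0$. Then there is a subshift $V'\subset V$ with $\pi(V')=Y$ and $h(V')<h(Y)+\epsilon$.
\end{lemma}

\begin{proof}
After passing to a higher block presentation, we may assume that $V$ is defined by forbidden $2$-patterns and that $\pi$ acts symbol by symbol. Let $\A_V$ be the alphabet of $V$, and fix $k$. Call two patterns in $\mathcal L_{F_k}(V)$ equivalent if they have the same image under $\pi$ and agree at all sites having a coordinate in $\{0,k-1\}$. There are at most $|\mathcal L_{F_k}(Y)|\,|\A_V|^{2dk^{d-1}}$ classes. Choose a representative of each.

Let $V_0$ be the set of points of $V$ that carry a representative on every block $kp+F_k$, and let $V'=\bigcup_{q\in F_k}\sigma_qV_0$. Then $V'$ is a subshift, and
\[
h(V')\le k^{-d}\log|\mathcal L_{F_k}(Y)|+\frac{2d}k\log|\A_V|.
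\]
This is less than $h(Y)+\epsilon$ for large $k$.

Given a point of $V$, replace the pattern on every block by its representative. A $2$-cube that is not contained in a block is unchanged, and one that is contained in a block carries a legal pattern. So the new point lies in $V_0$, and it has the same image under $\pi$. Hence $\pi(V')=Y$.
\end{proof}

Fix a nonempty aperiodic $\Z^d$ subshift $\Omega$ with zero entropy. For example, take all configurations $p\mapsto(s_1(p_1),\dots,s_d(p_d))$, where $s_1,\dots,s_d$ belong to a fixed Sturmian subshift.

\begin{proof}[Proof of Theorem~\ref{Thm:Factors}]
Suppose that the event of Theorem~\ref{Thm:Embeddings} occurs and that $h(Y)<h_*-e^{-\rho n}$. We prove the following statement: if $\pi:V\to Y$ is a factor map from a contractible SFT $V$ with $X(\F)\rightsquigarrow V$, then $X(\F)$ factors onto $Y$.

By Lemma~\ref{Lemma:Cover}, choose $V'\subset V$ with $\pi(V')=Y$ and $h(V')<h_*-e^{-\rho n}$. The product $V'\times\Omega$ is aperiodic and has entropy $h(V')$, so it is conjugate to a subshift $X'\subset X(\F)$. Projection to the first coordinate gives a homomorphism $X'\to V$ with image $V'$. By Theorem~\ref{Thm:MEP}, it extends to a homomorphism $\psi:X(\F)\to V$. Then $\pi\circ\psi$ maps $X(\F)$ onto $Y$.

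For (1), take $V$ to be a full shift. It is contractible and has a fixed point, so $X(\F)\rightsquigarrow V$. For the ``if'' direction of (2), take $V=Y$. The ``only if'' direction holds because a homomorphism preserves every period of every point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Cover}]
Enumerate the nonempty SFTs in $\A^{\Z^d}$ as $Y_1,Y_2,\dots$. Let $O_i\subset\{0,1\}^{\Z^d}$ be the orbit of the indicator function of $i\Z^d$, and let $O_\infty$ be the set of configurations with at most one $1$. Define the pairwise disjoint subshifts
\[
X_i=\Omega\times Y_i\times O_i\quad(1\le i<\infty),\qquad X_\infty=\Omega\times\A^{\Z^d}\times O_\infty,
\]
and let $X$ be their union. Any limit of points of $X_i$ with $i\to\infty$ lies in $X_\infty$. Hence $X$ is an aperiodic subshift, and so is $X\setminus X_i$ for each finite $i$.

Suppose that $M_{L,Q}$ embeds into $X(\F)$, as happens with limiting probability one by Theorem~\ref{Thm:MarkerEmbeds}. Then $X(\F)=Y_i$ for some $i$. By Theorem~\ref{Thm:BM}, there is a homomorphism from $X\setminus X_i$ to $M_{L,Q}$, and hence to $Y_i$. Combining it with the projection of the clopen set $X_i$ onto $Y_i$ gives a factor map from $X$ onto $X(\F)$.
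\end{proof}

\section{Discussion}

We close with some limitations of our results. Throughout this section, assume that $\alpha<1$.

As observed in \cite{MP2}, a subshift containing a finite orbit cannot embed into $X(\F)$ with limiting probability one. So for $d=1$, the aperiodicity hypothesis in Theorem~\ref{Thm:Embeddings} is necessary. For $d>1$, there are subshifts that have no finite orbits but are not aperiodic, and for these the inequality $h(X)<h_*$ is not sufficient. For example, take an aperiodic $\Z^{d-1}$ subshift with entropy greater than $\log|\A|$, and extend its points to be constant in the last coordinate direction. The resulting $\Z^d$ subshift has zero entropy and no finite orbits, yet it does not embed even into $\A^{\Z^d}$. Meyerovitch's embedding theorem \cite{Mey} suggests what the right hypothesis might be.

\begin{question}
Suppose that $X$ has no finite orbits. Suppose also that for every subgroup $\Gamma\le\Z^d$ of infinite index, the points of $X$ fixed by $\Gamma$ form a $\Z^d/\Gamma$ subshift with entropy less than $h_*$. Does $X$ embed into $X(\F)$ with limiting probability one?
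\end{question}

Our entropy threshold is asymptotically sharp, but it does not identify the aperiodic subsystems of a given realization exactly.

\begin{question}
Is it true, with limiting probability one, that every aperiodic subshift $X$ with $h(X)<h(X(\F))$ embeds into $X(\F)$?
\end{question}

Finally, all patterns are forbidden with probability $(1-\alpha)^{|\A|^{n^d}}$. For $d=1$, our bound on the probability of failure is therefore optimal up to the value of $\rho$. For $d>1$, we have not determined whether $\exp(-e^{\rho n})$ can be replaced by $\exp(-e^{\rho n^d})$.

\end{document}
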